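\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\calE}{\mathcal E}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\bfe}{\mathbf e}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Schubert problems in polynomial time]
{Solving Schubert Problems in Polynomial Time via a Tropical Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

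\begin{abstract}
We give a randomized polynomial time algorithm that computes a solution to a random
instance of any Schubert problem on a Grassmannian. The flags are given by Lusztig
parameters, which are arbitrary numbers multiplied by independent random powers of two
with exponents of polynomial size. The algorithm inverts a piecewise linear map whose
pieces are unimodular and well conditioned. It takes its start point from a Markov chain
that is not required to mix.
\end{abstract}

\maketitle

Smale's 17th problem~\cite{Smale} asks whether one solution of a random polynomial system
can be approximated in polynomial time, although the system has exponentially many. For
dense systems this was settled by Beltr\'an and Pardo~\cite{BP}, B\"urgisser and
Cucker~\cite{BC}, and Lairez~\cite{Lairez}. We consider the same question for Schubert
problems, which ask for a $k$-plane in $\C^n$ in prescribed position with respect to
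several flags.

Special Schubert problems are solved by the Pieri homotopy~\cite{HSS}, and arbitrary ones
by the Littlewood-Richardson homotopy~\cite{SVV,LMSVV}, which follows Vakil's
degenerations~\cite{Vakil}. These use one path for each solution, but we know of no
polynomial bound for the cost of a path in an arbitrary problem. An analysis in the style
of~\cite{BP} meets two obstacles. It needs a bound on how fast a solution moves with the
flags. It also needs a start solution that is uniformly distributed among all solutions,
and no efficient sampler is known to us, even for Littlewood-Richardson tableaux.

We overcome both obstacles when the instance is random in a multiplicative sense. The
result, Theorem~\ref{Th:main}, applies to every Schubert problem on every Grassmannian,
and its time bound does not depend on the number of solutions. It does not cover flags
drawn from the unitarily invariant distribution, and that case remains open.

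The closest earlier work on the geometry is by Hodges and Yin~\cite{HY}. To prove that
Schubert structure constants lie in \#P, they describe a solution relative to each pair
among three flags, and they show that its Deodhar parameters have linearly independent
valuations. We take from them the idea of using these parameters. We show that for a
Grassmannian they are birational coordinates on the space of solved instances, and that
the map forgetting the solution preserves a bilinear form which is constant in
logarithmic coordinates. This bounds the speed of a tropical solution. For the second
obstacle, we show that the start point need only be locally stationary, in the sense
of~\cite{LMRRW}. The homotopy itself is piecewise linear, as in~\cite{ES,Jensen}, and it
ends with a binomial system, as in~\cite{HS}.

Section~\ref{S:background} fixes notation and states the theorem.
Section~\ref{S:coordinates} constructs the coordinates and studies their tropicalization.
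Section~\ref{S:homotopy} presents the algorithm and proves that it is correct.
Section~\ref{S:scope} discusses the limits of the result.

\section{Schubert Problems and Random Flags}\label{S:background}

Fix integers $0<k<n$ and $s\geq3$. Set $N:=\binom n2$ and $m:=(s-2)N$. A quantity is
\emph{polynomially bounded} if it is at most a fixed polynomial in $n$ and $s$. Vectors
carry the maximum norm $|\cdot|$ and matrices the corresponding operator norm.

\subsection{Schubert problems}

A partition $\lambda$ in the $k\times(n{-}k)$ rectangle and a complete flag $F$ give the
Schubert variety
\[
  X_\lambda F\ :=\ \{K\in\Gr(k,n)\mid \dim K\cap F_{n-k+i-\lambda_i}\geq i
  \text{ for } i=1,\dotsc,k\}
\]
of codimension $|\lambda|$. Write $X^\circ_\lambda F$ for its open cell. A
\emph{Schubert problem} is a list $(\lambda^1,\dotsc,\lambda^s)$ with
$\sum|\lambda^j|=k(n{-}k)$. Flags $F^1,\dotsc,F^s$ form an \emph{instance}, and the points
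of $\bigcap X_{\lambda^j}F^j$ are its \emph{solutions}. For general flags the solutions
lie in the open cells, which meet transversally~\cite{Kleiman}. We assume throughout that
a general instance has at least one solution. As in~\cite{LMSVV}, a solution is recorded
in Stiefel coordinates, that is, as an $n\times k$ matrix in reduced echelon form.

\subsection{Representing instances}

The flag of an invertible matrix has its $i$th member spanned by the first $i$ columns.
Let $e_{i,j}$ be the matrix units and set $x_i(t):=I+te_{i+1,i}$. Let
$(i_1,\dotsc,i_N)=(1,2,1,3,2,1,\dotsc)$ be the standard reduced word for the longest
permutation, and extend it periodically to $(i_1,\dotsc,i_m)$. For $t\in(\C^\times)^m$,
put
\begin{equation}\label{Eq:g}
   g_a\ :=\ x_{i_1}(t_1)\dotsb x_{i_a}(t_a)\qquad\text{for } a=0,\dotsc,m\,.
\end{equation}
In the \emph{instance with parameters $t$}, the flag $F^1$ is given by the standard basis
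in reverse order, and $F^j$ is the flag of $g_{(j-2)N}$ for $j=2,\dotsc,s$. These are
Lusztig's parameters~\cite{Lusztig}. A general $s$-tuple of flags has this form after a
change of basis, and the Chamber Ansatz~\cite{BFZ} recovers $t$ by formulas in minors.

\begin{theorem}\label{Th:main}
There are a polynomial $\pi(n,s)$ and a randomized algorithm with the following
properties. The input is a Schubert problem on $\Gr(k,n)$ with $s$ conditions, nonzero
Gaussian rationals $t^0_1,\dotsc,t^0_m$, positive integers $L$ and $b$, and
$h\in\{-L,\dotsc,L\}^m$. The number of bit operations is polynomial in $n$, $s$, $L$, $b$,
and the bit size of $t^0$.

For every Schubert problem and every $t^0$, if $h$ is uniformly distributed, then with
probability at least $1-\pi(n,s)/L$ the algorithm returns, to within $2^{-b}$, the Stiefel
coordinates of a transverse solution to the instance with parameters $t_a=2^{h_a}t^0_a$.
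\end{theorem}

The probability is over $h$ and the random choices of the algorithm. The theorem is proved
together with the correctness of Algorithm~\ref{Alg:main}.

\subsection{Decorations and galleries}\label{SS:galleries}

A \emph{decoration} of a flag $F$ is a nonzero vector in each quotient $F_i/F_{i-1}$. An
invertible matrix gives a decorated flag, and we call it a \emph{frame} of that flag. The
quotients of any two flags are canonically isomorphic after a permutation, so a decoration
of one \emph{induces} a decoration of the other.

Let $\fb(F)$ be the algebra of matrices preserving $F$ and let $\fn(F)$ be its ideal of
nilpotent matrices. These are orthogonal complements for the form $\tr(AA')$. The
\emph{diagonal} of $A\in\fb(F)$ is the list of scalars by which it acts on the quotients
of $F$. For $A,A'\in\fb(F)$, the number $\tr(AA')$ is the dot product of their diagonals.
A tangent vector at $F$ is a matrix $\xi$ modulo $\fb(F)$, or modulo $\fn(F)$ when $F$ is
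decorated. A covector is therefore $\xi\mapsto\tr(A\xi)$, with $A\in\fn(F)$ or
$A\in\fb(F)$, respectively.

Suppose that $F$ and $G$ are opposite flags, so that some basis gives $F$ in one order and
$G$ in the reverse order. Exchanging in turn the vectors in positions $i_a$ and $i_a{+}1$
gives the \emph{gallery} $F=H^0,H^1,\dotsc,H^N=G$. It is the unique chain from $F$ to $G$
in which $H^a$ differs from $H^{a-1}$ exactly in dimension $i_a$, and every chain of this
type joins opposite flags. A decoration of $F$ determines the basis and so decorates
every $H^a$.

Write a matrix as $A=A^++A^-$ with $A^+\in\fb(F)$ and $A^-\in\fn(G)$.

\begin{lemma}\label{L:gallery}
Let $A\in\fb(H^a)$.
\begin{enumerate}
\item[(i)] We have $A^+\in\fb(H^c)$ for $c\leq a$, with the diagonal of $A$ up to a fixed
 permutation, and $A^-\in\fn(H^c)$ for $c\geq a$.
\item[(ii)] When the decorated flag $F$ and the flag $G$ move, the resulting motion of
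 $H^a$ satisfies $\tr(A\xi_{H^a})=\tr(A^+\xi_F)+\tr(A^-\xi_G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the common basis, each $\fb(H^c)$ is spanned by matrix units. Part (i) follows because
a reduced word exchanges each pair of vectors only once. For (ii), the motion of the basis
is given by a single matrix $\xi$, which represents all three tangent vectors.
\end{proof}

\section{Coordinates on the Space of Solved Instances}\label{S:coordinates}

We work birationally, at general points. Let $\calX$ be the space of $s$-tuples of flags,
with $F^1$ decorated, modulo $GL_n$. The decoration and $F^2$ single out the basis used
in~\eqref{Eq:g}, so $t_1,\dotsc,t_m$ are birational coordinates on $\calX$. Let $\calY$ be
the space of such tuples together with a solution $K$. Forgetting $K$ is a dominant and
generically finite map $\calY\to\calX$.

\subsection{Deodhar coordinates}\label{SS:Deodhar}

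Given a solution $K$, the subspaces $K\cap F^1_i$ and $K+F^1_i$ form a complete flag $E$
with $E_k=K$, decorated by $F^1$. Use $GL_n$ to make $E$ the standard decorated flag. The
group that remains is the group $U$ of upper unitriangular matrices.

The flags $F$ with $K\in X^\circ_{\lambda^j}F$ form an irreducible variety of codimension
$|\lambda^j|$. For $j\geq2$, let $C_j$ be its dense $U$-orbit. Let $C_1$ be the $U$-orbit
of those flags $F$ with $K\in X^\circ_{\lambda^1}F$ which give rise to $E$ as above. Then
$\calY$ is birational to $(C_1\times\dotsb\times C_s)/U$. Each $C_j$ contains the flag of
one permutation matrix $\sigma_j$, and $\dim C_j$ is the length $\ell(\sigma_j)$. As $C_1$
has codimension $|\lambda^1|+N-k(n{-}k)$, we have
\begin{equation}\label{Eq:lengths}
   \ell(\sigma_1)+\dotsb+\ell(\sigma_s)\ =\ (s-1)N\,.
\end{equation}

Let $\fu$ be the space of matrices that vanish on $K$ and have image in $K$. Note that
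$\fu^2=0$. The conormal space to $X^\circ_{\lambda^j}F^j$ at $K$ is
$\fu_j:=\fu\cap\fn(F^j)$, so transversality says that
\begin{equation}\label{Eq:transverse}
   \fu\ =\ \fu_1\oplus\dotsb\oplus\fu_s\,.
\end{equation}
The dimension of $\fn(E)\cap\fn(F^j)$ is the codimension of $C_j$. Hence this space equals
$\fu_j$ when $j\geq2$, and it maps onto $\fn(E)/\fu$ when $j=1$. It follows that
\begin{equation}\label{Eq:splitting}
   \fb(E)\ =\ \bigl(\fb(E)\cap\fb(F^1)\bigr)\oplus\fu_2\oplus\dotsb\oplus\fu_s\,.
\end{equation}

Read the index $j$ modulo $s$. By dominance, $F^j$ and $F^{j+1}$ are opposite. Give $F^j$
the decoration induced by $E$ and let $H^0,\dotsc,H^N$ be the decorated gallery from $F^j$
to $F^{j+1}$. By the Bruhat decomposition, $H^a$ has a frame $u\,v^ad^a$ with $u\in U$,
where the permutation matrix $v^a$ and the diagonal matrix $d^a$ are unique. We have
$d^0=I$.

We describe how these change along the gallery, following Deodhar~\cite{Deodhar} and Marsh
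and Rietsch~\cite{MR}. Write $i=i_a$ and let $uvd$ be the frame of $H^{a-1}$. A frame of
$H^a$ is obtained by replacing its columns $(f_i,f_{i+1})$ by $(zf_i+f_{i+1},\,f_i)$, for
a unique $z\in\C$. There are three cases.
\begin{itemize}
\item \emph{Ascent:} $v(i)<v(i{+}1)$. For every $z$, the entries $i$ and $i{+}1$ of both
 $v$ and $d$ are exchanged.
\item \emph{Descent:} $v(i)>v(i{+}1)$ and $z=0$. The same exchange takes place.
\item \emph{Stay:} $v(i)>v(i{+}1)$ and $z\neq0$. Then $v$ is unchanged, $(d_i,d_{i+1})$
 becomes $(zd_i,-d_{i+1}/z)$, and $u$ is multiplied on the right by
 $I+\frac{d_{i+1}}{zd_i}\,e_{v(i+1),v(i)}$.
\end{itemize}
Fix the sequence of cases taken by a general pair in $C_j\times C_{j+1}$. It may be found,
with exponentially small probability of error, by examining a random pair. Each stay gives
a function $z=d^a_i/d^{a-1}_i$ on $\calY$. Let $y$ be the list of these functions for all
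$j$.

\begin{lemma}\label{L:birational}
The list $y$ has $m$ members, and they are birational coordinates on $\calY$.
\end{lemma}

\begin{proof}
Fix $j$ and $F^j$. The galleries with our sequence of cases have one parameter for each
ascent and each stay, and their endpoints are dense in $C_{j+1}$. So there are
$N-\ell(\sigma_{j+1})$ descents. Comparing the lengths of $v^0$ and $v^N$ shows that there
are $N-\ell(\sigma_j)$ ascents, which leaves $\ell(\sigma_j)+\ell(\sigma_{j+1})-N$ stays.
By~\eqref{Eq:lengths}, there are $m$ stays in all.

Fix also the parameters of the stays. The possible flags $F^{j+1}$ then form an
irreducible variety of dimension $N-\ell(\sigma_j)$. The stabilizer of $F^j$ in $U$ has
this same dimension. It acts freely on the affine space of flags opposite to $F^j$, and
its orbits are closed because it is unipotent. So it is transitive on that variety. Thus
the parameters of the stays determine the $U$-orbit of $(F^j,F^{j+1})$. Taking $z=0$ at
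each ascent gives a representative $(\sigma_j,\,u_j\sigma_{j+1})$, where $u_j\in U$ is a
product of at most $N$ elementary matrices with Laurent monomials in $y$ as entries.

Let $G^j$ be the flag of $u_1\dotsb u_{j-1}\sigma_j$ for $j=1,\dotsc,s{+}1$. A tuple has
coordinates $y$ exactly when $(F^j,F^{j+1})=u'_j(G^j,G^{j+1})$ for some $u'_j\in U$ and
all $j=1,\dotsc,s$. We may assume that $u'_1=I$. As $(u'_{j-1})^{-1}u'_j$ fixes $G^j$,
\[
   u'_j\ =\ I+\zeta_2+\dotsb+\zeta_j\,,\qquad\text{where }\ \zeta_j\in\fu\cap\fn(G^j)=\fu_j\,.
\]
The last equality holds because $I+\fu$ centralizes $\fu$. It remains to require that
$u'_sG^{s+1}=G^1$. Factor $u_1\dotsb u_s=(I+\zeta)u''$, with $\zeta\in\fu$ and $u''$ block
diagonal. Since $u''$ fixes $G^1$, the requirement is
\begin{equation}\label{Eq:closing}
   \zeta+\zeta_2+\dotsb+\zeta_s\ \in\ \fu_1\,.
\end{equation}
When $y$ comes from a general point of $\calY$, this linear system has a unique solution,
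by~\eqref{Eq:transverse}. So $y$ is generically injective, and $\dim\calY=m$.
\end{proof}

\subsection{A bilinear form}

Let $f$ be a nonzero function defined near a general point of $\calX$. Then
$d\log f=\sum_l\tr(A_l\xi_l)$, where $A_1\in\fb(F^1)$, $A_l\in\fn(F^l)$ for $l\geq2$, and
$\sum A_l=0$ by invariance. Call $A_l$ the \emph{component} of $f$ at $F^l$. If $f'$ has
components $A'_l$, set
\[
   \Gamma(f,f')\ :=\ \sum_{j\leq l}\tr(A_jA'_l)\,.
\]
This is a bilinear form in $d\log f$ and $d\log f'$. Its skew part is the familiar Poisson
bracket on configurations of flags~\cite{FR,FG}, but we use only the formula. Let
$\Gamma_t$ be the matrix $(\Gamma(t_a,t_c))$. As $\calY\to\calX$ is generically a local
isomorphism, the matrix $\Gamma_y:=(\Gamma(y_a,y_c))$ is also defined. Write
$\alpha_i:=\bfe_i-\bfe_{i+1}$ for the simple roots.

\begin{lemma}\label{L:Gammat}
The matrix $\Gamma_t$ is upper unitriangular, with entry $\alpha_{i_a}\cdot\alpha_{i_c}$
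in position $(a,c)$ for $a<c$. The entries of $\Gamma_t^{-1}$ have absolute value at
most $2$.
\end{lemma}

\begin{proof}
Let $H^a$ be the flag of $g_a$. Then $H^0,\dotsc,H^m$ is the concatenation of the
galleries from $F^2$ to $F^3$, from $F^3$ to $F^4$, and so on. With $i=i_a$, the number
$t_a$ is the difference of the $(i{+}1,i)$ entries of $g_a$ and $g_{a-1}$. As a function
of $F^1$, $H^{a-1}$, and $H^a$, its components at $H^{a-1}$ and $H^a$ are therefore
\[
   R'_a\ :=\ -t_a^{-1}g_{a-1}e_{i,i+1}g_{a-1}^{-1}
   \qquad\text{and}\qquad
   R_a\ :=\ t_a^{-1}g_ae_{i,i+1}g_a^{-1}\,.
\]
A computation with $2\times2$ matrices gives $\tr(R'_aR_a)=1$ and
\[
   R'_a+R_a\ =\ -g_{a-1}\bigl(e_{i,i}-e_{i+1,i+1}+t_ae_{i+1,i}\bigr)g_{a-1}^{-1}\,,
\]
which is lower triangular with diagonal $-\alpha_i$.

Lemma~\ref{L:gallery}(ii) moves these components to the ends of their galleries. We claim
that a component $A\in\fn(H^a)$ of the first function and a component $A'\in\fn(H^c)$ of
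the second then contribute $\tr(AA')$ to $\Gamma$ if $a\leq c$, and $0$ if $a>c$. Within
one gallery, the contribution is
\[
   \tr(AA')-\tr(A^-A'^+)\ =\ \tr(A^+A'^-)\,.
\]
By Lemma~\ref{L:gallery}(i), $A^-$ and $A'^+$ lie in $\fn(H^a)$ if $a\leq c$, while $A^+$
and $A'^-$ lie in $\fn(H^a)$ if $a>c$. For different galleries the claim is immediate, as
two nilpotent components at a common end are orthogonal.

The component of $t_a$ at $F^1$ is paired with the sum of all components of $t_c$, which
is zero. So $\Gamma(t_a,t_c)$ equals $\tr\bigl((R'_a+R_a)(R'_c+R_c)\bigr)$ if $a<c$, equals
$\tr(R'_aR_a)$ if $a=c$, and vanishes if $a>c$. This proves the first statement.

Let $s_i$ be the reflection in $\alpha_i$. For $a<c$, the $(a,c)$ entry of $\Gamma_t^{-1}$
is $-\alpha_{i_a}\cdot s_{i_{a+1}}\dotsb s_{i_{c-1}}(\alpha_{i_c})$, since both expand to
the same sum over increasing sequences from $a$ to $c$. This is the dot product of two
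roots.
\end{proof}

\begin{lemma}\label{L:Gammay}
The matrix $\Gamma_y$ is constant. Its entries are integers bounded by an absolute
constant.
\end{lemma}

\begin{proof}
It suffices to prove this for $\Gamma(\delta,\delta')$, where $\delta=d^a_i$ belongs to the
gallery from $F^j$ to $F^{j+1}$ and $\delta'$ is another such function. We put primes on
all objects attached to $\delta'$.

We first find the components of $\delta$. Let $E$ move with the other flags, and decorate
each $F^l$ by $E$. Then $\xi_l-\xi_E\in\fn(E)+\fn(F^l)$, and so
\begin{equation}\label{Eq:transfer}
   \tr(\varphi\,\xi_E)\ =\ \tr(\varphi\,\xi_l)\qquad\text{for }\varphi\in\fb(E)\cap\fb(F^l)\,.
\end{equation}
Choose a basis adapted to both $E$ and $H^a$, and let $p$ be the projection onto the basis
vector that spans $H^a_i/H^a_{i-1}$. The relative position of these two flags is constant,
so $d\log\delta=\tr(p\,\xi_{H^a})-\tr(p\,\xi_E)$. Choose $q\in\fb(E)\cap\fb(F^j)$ with
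$p^+-q\in\fn(F^j)$, and use~\eqref{Eq:splitting} to write $q-p=\varphi_1+\dotsb+\varphi_s$.
By Lemma~\ref{L:gallery}(ii) and~\eqref{Eq:transfer}, the components of $\delta$ are
\[
   A_j=\varphi_j+p^+-q\,,\qquad A_{j+1}=\varphi_{j+1}+p^-\,,\qquad
   A_l=\varphi_l\ \text{ otherwise.}
\]

Write $A\in\fb_0(F)$ if $A\in\fb(F)$ and its diagonal is a constant integer vector whose
Euclidean length is bounded by an absolute constant. Write $\approx$ for equality up to a
constant integer with such a bound. Thus $\tr(AA')\approx0$ when $A,A'\in\fb_0(F)$. By
construction,
\[
   p\in\fb_0(E)\cap\fb_0(H^a),\quad q\in\fb_0(E)\cap\fb_0(F^j),\quad
   \varphi_l\in\fb_0(E)\cap\fb_0(F^l),\quad A_l\in\fb_0(F^l)\,.
\]

Define $P_l$ for $l$ modulo $s$ by $P_{j-1}=0$ and $P_l=P_{l-1}+A_l$. Since
$\sum A'_l=0$, we have $\Gamma(\delta,\delta')=\sum_l\tr(P_lA'_l)$. Here
$P_j\in\fb_0(F^j)$, and $P_l\in\fb_0(E)$ for $l\neq j$. So the terms with
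$l\neq j',j'{+}1$ are $\approx0$. As $\tr(A_{j'+1}A'_{j'+1})\approx0$, the two other terms
give
\[
   \Gamma(\delta,\delta')\ \approx\ \tr\bigl(P_{j'}(A'_{j'}+A'_{j'+1})\bigr)
   \ =\ \tr\bigl(P_{j'}(\varphi'_{j'}-q'+\varphi'_{j'+1}+p')\bigr)\,.
\]
The second factor lies in $\fb_0(E)$, which settles the case $j\neq j'$.

Suppose that $j=j'$. As $P_j+p^-\in\fb_0(E)$, we may replace $P_j$ by $-p^-$. Three traces
remain. First, $\tr(p^-\varphi'_{j+1})=0$, because $p^-\in\fn(F^{j+1})$. Second,
$\psi:=\varphi'_j-q'$ lies in $\fb_0(E)\cap\fb_0(F^j)$, so
$\tr(p^-\psi)=\tr(p\psi)-\tr(p^+\psi)\approx0$. For the third we use
Lemma~\ref{L:gallery}(i). If $a\leq a'$, then $p^-\in\fn(H^{a'})$ and $\tr(p^-p')=0$. If
$a>a'$, then $p^+\in\fb_0(H^{a'})$ and $\tr(p^-p')=\tr(pp')-\tr(p^+p')\approx0$.
\end{proof}

\subsection{The tropical map}\label{SS:tropical}

The proof of Lemma~\ref{L:birational} computes from $y$ an instance $t(y)$ and the Stiefel
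coordinates $K(y)$ of a solution. One forms the flags $G^j$, solves~\eqref{Eq:closing},
changes to the basis given by $F^1$ and $F^2$, and applies the Chamber Ansatz. This takes
a bounded number of rounds, each consisting of matrix products or of quotients of minors,
all of polynomially bounded size.

Clear denominators in each round. Let $\calS\subset\Z[y_1,\dotsc,y_m]$ consist of the
numerators and denominators of the $t_a(y)$ and of all quantities that are inverted along
the way, including the determinant of~\eqref{Eq:closing}. If $y\in(\C^\times)^m$ and no
member of $\calS$ vanishes at $y$, then $K(y)$ is a transverse solution to the instance
$t(y)$. Let $W$ be the product of the members of $\calS$. There is a polynomially bounded
integer $M$ such that $\deg W\leq M$ and the absolute values of the coefficients of each
member of $\calS$ sum to at most $e^M$. We never expand these polynomials, but we can
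evaluate them in polynomial time.

A \emph{chamber} is a closed maximal cone in the normal fan of the Newton polytope of $W$.
For a polynomial $S$ and $w\in\R^m$, let $\deg_wS$ be the maximum of $\beta\cdot w$ over
the exponents $\beta$ of $S$, and extend this to quotients. The \emph{tropical map}
\[
   \Phi\ \colon\ \R^m\ \longrightarrow\ \R^m\,,\qquad \Phi_a(w)\ :=\ \deg_w t_a(y)\,,
\]
is continuous, and it is given on each chamber by an integer matrix. For $w\in\Z^m$, we
compute $\Phi(w)$ by substituting $y_a=c_a\tau^{w_a}$ with random integers $c_a$ and
reading off degrees in $\tau$. This takes time polynomial in $n$, $s$, and $|w|$. By the
Schwartz-Zippel lemma, the probability of error is exponentially small in the bit size of
the $c_a$.

\begin{theorem}\label{Th:tropical}
The matrices $A$ of $\Phi$ on the chambers all have the same determinant, which is $\pm1$.
There is a polynomially bounded integer $D$ with $\|A\|\leq D$ and $\|A^{-1}\|\leq D$ for
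all of them.
\end{theorem}

\begin{proof}
Let $J:=(\partial\log t_a/\partial\log y_c)$. By bilinearity, $J\,\Gamma_yJ^T=\Gamma_t$.
Lemmas~\ref{L:Gammat} and~\ref{L:Gammay} show that $(\det J)^2\det\Gamma_y=1$ and that
$\det J$ is constant. Let $w$ be interior to a chamber with matrix $A$ and put
$y_a=\tau^{w_a}$. Then $J\to A$ as $\tau\to\infty$. Hence $\det A=\det J$ and
$A\,\Gamma_yA^T=\Gamma_t$. As $A$ and $\Gamma_y$ are integer matrices, $\det A=\pm1$. The
entries of $A$ are at most $M$ in absolute value, and
$A^{-1}=\Gamma_yA^T\Gamma_t^{-1}$.
\end{proof}

\begin{example}
A map with these properties need not be injective. Take
\[
   t_1\ =\ \frac{y_1(1-y_2)^2}{(y_1-y_2)^2}\qquad\text{and}\qquad
   t_2\ =\ \frac{y_2(1-y_1)^2}{(y_1-y_2)^2}\,.
\]
Its logarithmic Jacobian determinant is $-1$. There are six chambers, and
$\Phi(w)=(2w_2-w_1,\,w_2)$ when $w_1\geq w_2\geq0$. We have $\Phi(-w)=\Phi(w)$, and $\Phi$
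is a double cover of the plane branched at the origin. \hfill$\diamond$
\end{example}

\section{The Tropical Homotopy}\label{S:homotopy}

Set $\omega_a:=\lfloor\log_2|t^0_a|\rfloor$. Our aim is to find $w\in\Z^m$, deep inside a
chamber, with $\Phi(w)=\omega+h$. Near $y=2^w$ the equations $t(y)=t$ are then almost
binomial. We will choose a random start point and correct the coordinates of its image one
at a time.

In Subsection~\ref{SS:walls} we show how to take one step, provided that at most two
chambers are nearby. In Subsection~\ref{SS:start} we construct the start point, and in
Subsection~\ref{SS:track} we show that its path is likely to meet this proviso throughout.
Subsection~\ref{SS:together} assembles the algorithm.

\subsection{Crossing walls}\label{SS:walls}

Write $Q(w,r)$ for the closed cube with center $w$ and radius $r$. For $i=1,2$, let
$B_i(r)$ be the set of $w\in\Z^m$ such that $Q(w,r)$ meets more than $i$ chambers. There
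may be exponentially many chambers, but these sets are sparse.

\begin{lemma}\label{L:sparse}
Let $z\in\Z^m$ and let $r,\ell$ be positive integers. The proportion of the lattice points
of $Q(z,\ell)$ that lie in $B_i(r)$ is at most $(300\,m^2M^2r/\ell)^i$.
\end{lemma}

\begin{proof}
Let $V\subset[0,M]^m$ be the vertex set of the Newton polytope of $W$. Put
$\rho:=mM(r{+}1)$ and
\[
   G(x)\ :=\ \rho\,\log\sum_{\beta\in V}e^{\beta\cdot x/\rho}\,.
\]
Give $\beta\in V$ a probability proportional to $e^{\beta\cdot x/\rho}$. The gradient of
the convex function $G$ is the mean of $\beta$, and its Hessian is $\rho^{-1}$ times the
covariance matrix.

Suppose that $w\in B_i(r)$ and $|x-w|\leq\frac12$. Then $i{+}1$ vertices have
$\beta\cdot x$ within $\rho$ of the maximum, so each has at least $1/e$ times the largest
probability. Any set of at most $i$ vertices is therefore avoided with probability at
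least $1/(ie+1)>1/7$. Hence independent samples $\beta_0,\dotsc,\beta_i$ are distinct with
probability at least $1/49$. In that event they are affinely independent lattice points,
as no three vertices of a polytope are collinear. The sum of the principal $i\times i$
minors of the covariance matrix is
\[
   \tfrac1{(i+1)!}\,\Ex\,\bigl\|(\beta_1-\beta_0)\wedge\dotsb\wedge(\beta_i-\beta_0)\bigr\|_2^2
   \ \geq\ \tfrac1{294}\,.
\]

On the other hand, integrate a principal $i\times i$ minor of the Hessian over a translate
of the corresponding coordinate plane. The result is the volume of the image of the
gradient of a convex function on that plane, which is at most $M^i$. Integrating over
$Q(z,\ell{+}\frac12)$ now gives
\[
   \#\bigl(B_i(r)\cap Q(z,\ell)\bigr)\ \leq\ 294\,\rho^i m^iM^i(2\ell+1)^{m-i}\,,
\]
and the lemma follows.
\end{proof}

Fix $r:=7mD$. A lattice point is \emph{bad} if it lies in $B_2(r)$, and \emph{good}
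otherwise.

\begin{lemma}\label{L:step}
Let $v$ be good and fix a coordinate $a$. Then $\Phi$ is injective on $Q(v,r)$, and there
are lattice points $v^\pm\in Q(v,D)$ with $\Phi(v^\pm)=\Phi(v)\pm\bfe_a$. Each can be found
with probability at least $1/3$ using $m{+}3$ evaluations of $\Phi$.
\end{lemma}

\begin{proof}
On $Q(v,r)$, the map $\Phi$ agrees with a continuous map that is linear on the two sides
of a hyperplane. Its two matrices, which may coincide, have the same determinant $\pm1$.
So this map is a homeomorphism of $\R^m$ which permutes $\Z^m$, and its inverse has
Lipschitz constant $D$. This proves the first two assertions.

To find $v^+$, choose a uniformly random lattice point $z\in Q(v,r{-}1)$ and form the
matrix $A$ with columns $\Phi(z+\bfe_c)-\Phi(z)$. Accept $A^{-1}(\Phi(v)+\bfe_a)$ if it is
a lattice point of $Q(v,D)$ with the required image. Let $\{x\mid\nu\cdot x\geq0\}$, with
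$|\nu|=1$, be a side containing $v^+$. We succeed if $z$ and all $z+\bfe_c$ lie on this
side, which holds when $\nu\cdot(z-v)\geq mD+1$. Conditioning on all coordinates except
one with $|\nu_c|=1$ shows that $|\nu\cdot(z-v)|<mD+1$ has probability at most
$(2mD+2)/(2r-1)\leq1/3$. By symmetry, we succeed with probability at least $1/3$. The same
applies to $v^-$.
\end{proof}

\subsection{The start point}\label{SS:start}

Theorem~\ref{Th:main} makes no claim about the output unless $L>\pi(n,s)$, so we may
assume that $\ell:=\lfloor L/(4m^2D)\rfloor$ is at least $mD$. Define a probability
distribution on $\Z$ by
\[
   \gamma(j)\ :=\ Z^{-1}(1-m/L)^{\max(|j|-L,\,0)}\,.
\]
The normalizing constant satisfies $Z\leq(2L{+}1)(1+1/m)$. Thus the uniform distribution
on $\{-L,\dotsc,L\}^m$ is at most $e$ times the product distribution $\gamma^m$. Summing a
geometric series gives
\begin{equation}\label{Eq:tails}
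   \min\Bigl(\sum_{i\leq j}\gamma(i)\,,\ \sum_{i\geq j}\gamma(i)\Bigr)\ \leq\ 2L\,\gamma(j)
   \qquad\text{for all } j\in\Z\,.
\end{equation}
Give $w\in\Z^m$ the weight
\[
   \mu(w)\ :=\ \prod_{a=1}^m\gamma\bigl(\Phi_a(w)-\omega_a\bigr)\,.
\]
By the choice of $\ell$, we have $\mu(w')\leq e^{1/2}\mu(w)<2\mu(w)$ when
$|w'-w|\leq\ell$.

Let $u$ be uniform on the lattice points of $Q(0,\ell)$. For a probability distribution
$p=f\mu$ on $\Z^m$, define
\[
   \calE(p)\ :=\ \sum_w\mu(w)\,\Ex\,|f(w+u)-f(w)|\,.
\]
We do not know how to sample from $\mu$, but it will be enough that $\calE(p)$ is small.
Consider the lazy Metropolis chain which, with probability $1/2$, proposes the move
$w\mapsto w+u$, and accepts it with probability $\min(1,\mu(w+u)/\mu(w))$. The next lemma
is the usual entropy argument for local stationarity~\cite{LMRRW}.

\begin{lemma}\label{L:start}
Start this chain at $0$ and stop it at a uniformly random time in $\{0,\dotsc,T{-}1\}$.
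For some $T$ polynomial in $n$, $s$, $L$, and $|\omega|$, the distribution $p$ of the
result has $\calE(p)\leq L^{-2}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the transition kernel and $p_j=f_j\mu$ the distribution at time $j$. By
reversibility, $f_{j+1}=\Pi f_j$. Put $\eta_j:=\sum_w p_j(w)\log f_j(w)$. The difference
$\eta_j-\eta_{j+1}$ is the relative entropy of the distribution
$\mu(w)\Pi(w,w')f_j(w')$ on pairs with respect to $\mu(w)\Pi(w,w')f_{j+1}(w)$. Pinsker's
inequality gives
\[
   \sum_{w,w'}\mu(w)\Pi(w,w')\,|f_j(w')-f_{j+1}(w)|\ \leq\ \sqrt{2(\eta_j-\eta_{j+1})}\,.
\]
Since $\Pi(w,w)\geq1/2$, we may replace $f_{j+1}(w)$ by $f_j(w)$ at the cost of a factor
$3$. Every proposal is accepted with probability at least $1/2$, and so
$\calE(p_j)\leq12\sqrt{2(\eta_j-\eta_{j+1})}$. By the convexity of $\calE$ and the
Cauchy-Schwarz inequality,
\[
   \calE(p)\ \leq\ 12\sqrt{2(\eta_0-\eta_T)/T}\,.
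\]
Now $\eta_0=-\log\mu(0)\leq m\log Z+m|\omega|$. There are at most $(M{+}1)^m$ chambers and
$\Phi$ is injective on each, so $\sum_w\mu(w)\leq(M{+}1)^m$. By Jensen's inequality,
$\eta_T\geq-m\log(M{+}1)$.
\end{proof}

Fix this distribution $p=f\mu$ and write $\calE:=\calE(p)$.

\begin{lemma}\label{L:smooth}
\begin{enumerate}
\item[(i)] For $i=1,2$ and every positive integer $r'$,
 \[ p(B_i(r'))\ \leq\ 2(300\,m^2M^2r'/\ell)^i+\calE\,. \]
\item[(ii)] If $v\mapsto v'$ is an injective map from a subset of $\Z^m$ to $\Z^m$ with
 $|v'-v|\leq D$, then $\sum_v\mu(v)\,|f(v')-f(v)|\leq6\,\calE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon(w):=\Ex\,|f(w+u)-f(w)|$. Then
$p(w)\leq2\,\Ex\,p(w+u)+\mu(w)\epsilon(w)$. Summing over $B_i(r')$ and applying
Lemma~\ref{L:sparse} gives (i).

As $\ell\geq mD$, the cubes $Q(v,\ell)$ and $Q(v',\ell)$ share at least half of their
lattice points. Averaging the triangle inequality over the shared points gives
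$|f(v')-f(v)|\leq2\epsilon(v)+2\epsilon(v')$. Part (ii) follows, since
$\mu(v)\leq2\mu(v')$.
\end{proof}

\subsection{Correcting one coordinate}\label{SS:track}

Fix a coordinate $a$, and call $\Phi_a(w)-\omega_a$ the \emph{height} of $w$.

\begin{algorithm}[Coordinate Homotopy]\label{Alg:coordinate}
\mbox{}

\noindent\textbf{Input:} A point $w\in\Z^m$, a coordinate $a$, and an integer $j$.

\noindent\textbf{Output:} A point $v$ of height $j$ with $\Phi_c(v)=\Phi_c(w)$ for all
$c\neq a$, or failure.
\begin{enumerate}
\item Set $v:=w$.
\item While the height of $v$ is not $j$, replace $v$ by $v^+$ if its height is less than
 $j$, and by $v^-$ otherwise. To do so, repeat the trial of Lemma~\ref{L:step} up to $L$
 times, and report failure if no point is accepted.
\end{enumerate}
\end{algorithm}

We analyze an \emph{ideal} version, which always finds $v^\pm$ at a good point and which
fails as soon as it visits a bad point, including its first or last point. The next lemma
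says that it nearly preserves $p$.

\begin{lemma}\label{L:stage}
Let $w$ and $j$ be independent, with distributions $p$ and $\gamma$. The output of the
ideal Algorithm~\ref{Alg:coordinate}, with failure counted as a separate outcome, is within
total variation distance $48L\,\calE+4L\,p(B_2(r))$ of $p$.
\end{lemma}

\begin{proof}
Join each good point $v$ to $v^+$ and to $v^-$. A lattice point has at most one neighbor
of each adjacent height. Indeed, two such neighbors have the same image under $\Phi$, and
they lie within $2D\leq r$ of a common good point. So this graph is a disjoint union of
paths. Along each path the height increases by one at a time, and $\mu$ is a constant
multiple of $\gamma$ evaluated at the height.

Give the pair $(w,j)$ the weight $\kappa(w,j):=\mu(w)\gamma(j)$, so that its probability
is $\kappa(w,j)f(w)$. Let $v(w,j)$ be the point where the algorithm stops, whether or not
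it fails. A run can visit a point $v$ only if $w$ is on the path through $v$ and the
height of $v$ is weakly between that of $w$ and $j$. By~\eqref{Eq:tails}, the runs that
visit $v$ have total weight at most $4L\,\mu(v)$. Summing along the runs and applying
Lemma~\ref{L:smooth}(ii) to the map that sends a point to its upper neighbor, we get
\[
   \Delta\ :=\ \sum_{w,j}\kappa(w,j)\,\bigl|f(w)-f(v(w,j))\bigr|\ \leq\ 24L\,\calE\,.
\]
The probability $\phi$ of failure therefore satisfies
\[
   \phi\ \leq\ \Delta+\sum_{v\text{ bad}}4L\,\mu(v)f(v)\ =\ \Delta+4L\,p(B_2(r))\,.
\]

Reversing a run sends $(w,j)$ to the pair consisting of $v(w,j)$ and the height of $w$.
This is an involution on the successful runs which preserves $\kappa$. Let $p'(v)$ be the
sum of $\kappa(w,j)f(w)$ over the successful runs ending at $v$, which is the probability
of the output $v$. Let $p''(v)$ be the same sum with $f(v)$ in place of $f(w)$. Then
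$\|p'-p''\|_1\leq\Delta$. The involution shows that $p''\leq p$ and that $p''$ has total
mass $1-\phi$. So $\|p'-p\|_1\leq\Delta+\phi$, and the total variation distance is at most
$\Delta+\phi$.
\end{proof}

\subsection{Tropical Homotopy Algorithm}\label{SS:together}

It remains to pass from a tropical solution to a complex one. Set
\[
   R\ :=\ D(M+6)+1\qquad\text{and}\qquad r'\ :=\ 2(M+mMR)+\lceil\log_2(100D)\rceil\,.
\]
Operations on vectors such as $2^we^z$ are taken coordinatewise, and $\operatorname{Log}$
is the principal logarithm.

\begin{lemma}\label{L:lift}
Suppose that $w\in\Z^m\smallsetminus B_1(r')$ and $\Phi(w)=\omega+h$. Let $A$ be the
matrix of $\Phi$ near $w$. Starting from $z=0$, the iteration
\begin{equation}\label{Eq:iteration}
   z\ \longmapsto\ z+A^{-1}\operatorname{Log}\bigl(t/t(2^we^z)\bigr)
\end{equation}
stays in the polydisc $|z|\leq R-1$ and converges, at least halving the error at each
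step. At the limit, $K(2^we^z)$ is a transverse solution to the instance $t$.
\end{lemma}

\begin{proof}
The cube $Q(w,r')$ lies in one chamber. So each $S\in\calS$ has an exponent $\beta^*$ with
$(\beta^*-\beta)\cdot w\geq r'$ for all its other exponents $\beta$. For $y=2^we^z$ with
$|z|\leq R$, it follows that $S(y)$ equals its term with exponent $\beta^*$ up to a
relative error of at most
\[
   e^{M+mMR}\,2^{-r'}\ \leq\ \frac1{100D}\,.
\]
In particular $S(y)\neq0$. Moreover,
\[
   t(2^we^z)\ =\ c\,2^{\omega+h}\exp\bigl(Az+\epsilon(z)\bigr)\,,
\]
where $c$ is constant with $|\log|c_a||\leq M$, and $\epsilon$ is holomorphic with
$|\epsilon|\leq1/(25D)$. By the Cauchy estimates, $\epsilon$ has Lipschitz constant
$1/(25D)$ on $|z|\leq R-1$.

The first step of~\eqref{Eq:iteration} selects a logarithm $\Lambda$ of
$t/(c\,2^{\omega+h})$ with $|\Lambda|\leq M+5$. By induction, every step is then
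$z\mapsto A^{-1}(\Lambda-\epsilon(z))$. This map sends the polydisc $|z|\leq R-1$ to itself
and contracts it by a factor $25$. Its fixed point satisfies $t(2^we^z)=t$.
\end{proof}

\begin{algorithm}[Tropical Homotopy Algorithm]\label{Alg:main}
\mbox{}

\noindent\textbf{Input:} A Schubert problem and $t^0$, $L$, $b$, $h$, as in
Theorem~\ref{Th:main}.

\noindent\textbf{Output:} Stiefel coordinates of a solution to the instance $t=2^ht^0$, or
failure.
\begin{enumerate}
\item Find the ascents, descents, and stays for each pair of consecutive flags. This gives
 the maps $t(y)$ and $K(y)$ and a procedure for evaluating $\Phi$.
\item Run the Metropolis chain of Lemma~\ref{L:start} to obtain $w\in\Z^m$.
\item For $a=1,\dotsc,m$, replace $w$ by the output of Algorithm~\ref{Alg:coordinate} on
 $(w,a,h_a)$.
\item Form the matrix $A$ with columns $\Phi(w+\bfe_c)-\Phi(w)$ and
 iterate~\eqref{Eq:iteration}. Report failure if a step is undefined or if $|z|$ exceeds
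 $R$.
\item Return $K(2^we^z)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
We prove Theorem~\ref{Th:main}. Suppose first that Step~1 and all evaluations of $\Phi$
are correct, that Step~3 uses the ideal Algorithm~\ref{Alg:coordinate}, and that $h$ has
distribution $\gamma^m$.

Step~2 does not use $h$, so $h_a$ is independent of the point $w$ that enters the $a$th
round of Step~3. Applying a random map cannot increase total variation distance, so the
errors in Lemma~\ref{L:stage} add. The probability that Step~3 fails or ends in $B_1(r')$
is therefore at most
\[
   m\bigl(48L\,\calE+4L\,p(B_2(r))\bigr)+p(B_1(r'))\,.
\]
Put $C:=300\,m^2M^2$. By Lemmas~\ref{L:start} and~\ref{L:smooth}(i), this is at most
\[
   \frac{52m+1}{L}\ +\ 8mL\Bigl(\frac{Cr}{\ell}\Bigr)^2\ +\ \frac{2Cr'}{\ell}\,.
\]
As $\ell\geq L/(8m^2D)$, it is a polynomially bounded multiple of $1/L$. Taking $h$ uniform
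on $\{-L,\dotsc,L\}^m$ multiplies this bound by at most $e$. Outside this event,
Lemma~\ref{L:lift} applies and Step~4 converges to a transverse solution.

We next bound the running time and remove the idealizations. After Step~2 we have
$|w|\leq\ell T$. So the number of steps in Step~3, and the size of every point at which
$\Phi$ is evaluated, are polynomial in $n$, $s$, $L$, and $|\omega|$. Random integers with
polynomially many bits then make the total probability of an error in Step~1, in an
evaluation of $\Phi$, or in simulating the random choices with fair coins less than $1/L$.

If every evaluation is correct, then at a good point the actual
Algorithm~\ref{Alg:coordinate} differs from the ideal one with probability at most
$(2/3)^L$. In the $a$th round it takes $|\Phi_a(w)-\omega_a-h_a|$ steps, where $w$ is the
output of Step~2. By Lemma~\ref{L:stage}, the distribution of $\Phi_a(w)-\omega_a$ is
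within a polynomially bounded multiple of $1/L$ of $\gamma$. So, outside a further event
whose probability has a bound of this form, Step~3 takes at most $2mL^2$ steps, and
$2mL^2(2/3)^L$ is also a polynomially bounded multiple of $1/L$. Adding all of these bounds
defines $\pi(n,s)$.

Finally, by the proof of Lemma~\ref{L:lift}, on the polydisc $|z|\leq R$ the numerators
and the reciprocals of the denominators of $t(y)$ and $K(y)$ are at most exponential in a
polynomial in $n$, $s$, and $|w|$. By the Cauchy estimates, so are the derivatives of
$K(2^we^z)$ on $|z|\leq R-\frac12$. The iteration is a contraction, so polynomially many
steps, carried out with polynomially many digits, give the output to within $2^{-b}$. We
fix these numbers in advance, and then the time bound holds on every run.
\end{proof}

\section{The Scope of the Result}\label{S:scope}

Theorem~\ref{Th:main} places no restriction on the Schubert problem, on the arguments of
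the parameters $t_a$, or on the center $t^0$. In this respect it resembles a smoothed
analysis~\cite{ST}. When the $t^0_a$ are positive, the instances are positive tuples of
flags in the sense of~\cite{FG}. The randomness is a discrete form of the Haar measure of
the torus $(\C^\times)^m$, restricted to a box of polynomial size in logarithmic
coordinates.

The perturbation is large, however. The proof needs $L$ to exceed a polynomial in $n$ and
$s$, so that the tropical map governs the complex one. It gives no bound for flags with
independent Gaussian entries, which would be the closest analog of Smale's original
formulation. We also do not show that the Markov chain mixes. The solution returned need
not be uniformly distributed, and we obtain no approximation to the number of solutions.

The Grassmannian enters through the equation $\fu^2=0$, which makes~\eqref{Eq:closing}
linear. For a general flag manifold that equation is replaced by a nonlinear one in a
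unipotent group, and our proof of Lemma~\ref{L:birational} does not apply.

\end{document}
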